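\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spe}{sp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{DIR}{Theorem (Deligne--Illusie--Raynaud)}
\newtheorem*{Cai}{Theorem (Cai)}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[An involution which specializes to the identity]{Godeaux surfaces in mixed characteristic: an involution which specializes to the identity}
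\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $\sS$ be a smooth projective scheme over a discrete valuation ring $R$ of mixed characteristic, with special fibre $S$. Restriction to $S$ defines the specialization homomorphism
$$\spe \colon \Aut_R(\sS) \ra \Aut(S).$$
A nontrivial element of its kernel gives a nonzero vector field on $S$. Hence $\spe$ is injective for curves of genus at least $2$, and the same absence of vector fields makes the moduli stack of these curves a Deligne--Mumford stack over $\ZZ$ (\cite{DM}).

Surfaces of general type in characteristic $p$ can have vector fields: see \cite{Lang2}, \cite{SB}, \cite{Li1} for examples and \cite{Tz} for restrictions. This leaves two questions.

\smallskip
\noindent
(A) Can a smooth surface of general type with a nonzero vector field be lifted to characteristic zero?

\noindent
(B) Is $\spe$ injective for every smooth family of minimal surfaces of general type?
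\smallskip

To our knowledge both questions were open. We answer (A) in the affirmative and (B) in the negative, with a single example which has the smallest possible value of $K^2$.

\begin{theo}\label{main}
Let $k$ be an algebraically closed field of characteristic $2$, and let $R = W(k)[\sqrt 2]$. There are a smooth projective morphism $\sS \ra \Spec R$ and an $R$-automorphism $\sigma$ of $\sS$ with the following properties.

1) The geometric fibres are minimal surfaces of general type with $K^2=1$ and $h^1(\hol)=h^2(\hol)=0$.

2) $\sigma$ has order $2$ on the generic fibre, and is the identity on the special fibre $S$.

3) $\sigma$ comes from an action of $\mu_2$ on $\sS$ which is faithful on $S$. In particular $S$ has a vector field $D \neq 0$ with $D^2=D$.
\end{theo}

\begin{cor}\label{cor}
1) In the moduli stack over $\ZZ$ of smooth minimal surfaces of general type, the closure of the characteristic zero locus is not a Deligne--Mumford stack.

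2) In every dimension $n \geq 2$ there is a smooth projective $R$-scheme, whose fibres have nef and big canonical divisor, for which $\spe$ is not injective.
\end{cor}

The best general result that we know in the opposite direction is the following case of \cite[Corollaire 2.8]{DI}. It applies to vector fields because $\Theta_S \cong \Omega^1_S(-K_S)$ on a surface.

\begin{DIR}
Let $S$ be a smooth projective surface over a perfect field $k$ of positive characteristic. If $K_S$ is ample and $S$ lifts to $W_2(k)$, then $H^0(S,\Theta_S)=0$.
\end{DIR}

The closest earlier examples have Kodaira dimension zero: some Enriques surfaces in characteristic $2$ have vector fields (\cite{ESB}), and all Enriques surfaces lift to characteristic zero (\cite{Li2}).

The whole difficulty in (A) and (B) lies in the smoothness of the special fibre. If rational double points are allowed, there are trivial examples: the involution $w \mapsto -w$ of a double plane $w^2=f$ becomes the identity modulo $2$. But the reduction is then singular at the critical points of $f$. After a base change these singularities can be resolved simultaneously (\cite{Artin}), but in general the involution does not lift to the resolution.

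The reason is visible on the family of nodes $uv = w^2-\tau^2$, which has two small resolutions (\cite{Atiyah}). As Bauer and Catanese show in \cite[Section 2]{BC}, the involution $(u,v,w) \mapsto (-u,-v,w)$ lifts to each of them, while $(u,v,w) \mapsto (u,v,-w)$ exchanges them, and so lifts only to a flop. For K3 surfaces in mixed characteristic, flops and the extension of automorphisms are studied in \cite{LM} and \cite{Mat}.

We shall therefore construct a family of canonical models with an involution whose special fibre has only two singular points, both of a harmless kind. One is a node, which is smoothed, and at which the involution is of the first type. The other is a point $uv=w^8$, at which the involution is $w \mapsto -w$, and which \emph{is not deformed at all}. The coefficients of our equations, and in particular the coefficient $\sqrt 2$, are chosen to achieve this.

The surfaces belong to the family of Godeaux surfaces with torsion $\ZZ/4\ZZ$ described by Miyaoka and Reid (\cite{Miy}, \cite{Reid}). Involutions on complex Godeaux surfaces were studied in \cite{KL} and \cite{CCM}. The idea of obtaining a Godeaux surface in characteristic $p$ as the quotient of a singular surface by an infinitesimal group scheme is due to Lang (\cite{Lang1}).

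The canonical divisor of our surface $S$ is nef and big but not ample, since $S$ contains $(-2)$-curves. We do not decide (A) and (B) under the additional assumption that $K_S$ is ample, or that $p$ is odd.

\medskip
Section 1 defines the family of canonical models, and in section 2 we locate the singular points of its special fibre. Section 3 gives normal forms over $R$ at these points. In section 4 we construct the simultaneous resolution and prove theorem \ref{main} and corollary \ref{cor}. Section 5 records two restrictions on examples of this kind.

\section{Definition of the family of canonical models}

In sections 1--4, $k$ and $R$ are as in theorem \ref{main}, and $\pi := \sqrt 2$ is the uniformizer of $R$. Schemes over $R$ are denoted by script letters, and their special fibres by the corresponding roman letters.

We grade $R[x_1,x_2,x_3,y_1,y_3]$ by $\Lambda := \ZZ \oplus \ZZ/4\ZZ$, setting
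$$\deg x_i = (1,i), \qquad \deg y_j = (2,j).$$
This defines an action of $G := \Gm \times \mu_4$ on $\Aff^5_R$.

\begin{defin}
Let $B$ be the quotient of $R[x_1,x_2,x_3,y_1,y_3]$ by the relations
\begin{align}
y_1y_3 &= x_1^4+x_2^4+x_3^4+5x_1^2x_3^2, \label{q0}\\
y_1^2+y_3^2 &= 7x_1x_3(x_1^2+x_3^2)+\sqrt2\, x_2^2(x_1^2-x_3^2), \label{q2}
\end{align}
which are homogeneous of degrees $(4,0)$ and $(4,2)$. Let $\sY$ be the complement of the zero section in $\Spec B$, and set
$$\sX := \sY/G = \Proj \bigoplus_{d \geq 0} B_{(d,0)}.$$
We denote by $\sigma$ the automorphism of $\sX$ induced by $x_2 \mapsto -x_2$.
\end{defin}

Clearly $\sigma^2$ is the identity, and $\sigma$ is the identity modulo $2$. Over $k$ the equations read
\begin{equation}\label{modpi}
y_1y_3 = (x_1^2+x_1x_3+x_3^2+x_2^2)^2, \qquad (y_1+y_3)^2 = x_1x_3(x_1+x_3)^2.
\end{equation}

The degrees of each of the pairs $(x_1,x_2)$, $(x_2,x_3)$, $(x_i,y_j)$ generate $\Lambda$. Let $\Aff^\circ \subset \Aff^5_R$ be the open set where both coordinates of at least one such pair are invertible. Then $G$ acts freely on $\Aff^\circ$, and $\sZ := \Aff^\circ/G$ is a smooth toric $R$-scheme, covered by copies of $\Gm \times \Aff^3$.

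\begin{lemma}\label{global}
1) $\sY \subset \Aff^\circ$. Hence $\sY \ra \sX$ is a $G$-torsor, and $\sX$ is the complete intersection in $\sZ$ defined by \eqref{q0} and \eqref{q2}. It is flat and projective over $R$, of relative dimension $2$.

2) $H^0(\hol_X)=k$ and $H^1(\hol_X)=H^2(\hol_X)=0$.

3) The dualizing sheaf of $X$ is invertible and ample, and $K_X^2=1$.
\end{lemma}

\begin{proof}
1) The set $\sY \setminus \Aff^\circ$ is closed and $\Gm$-invariant, so its image in $\Spec R$ is closed. It is therefore enough to show that it has no $k$-point. At a point outside $\Aff^\circ$ one of the following holds:
$$x_1=x_2=x_3=0; \qquad y_1=y_3=x_1=x_3=0; \qquad y_1=y_3=x_2=0.$$
In each case \eqref{modpi} forces all the coordinates to vanish. In the last case this is because $x_1^2+x_1x_3+x_3^2$ and $x_1x_3(x_1+x_3)$ are coprime.

The first case also shows that the equations \eqref{modpi}, together with $x_1,x_2,x_3$, form a system of parameters. So they are a regular sequence, and $B$ is flat over $R$. The remaining assertions follow, since taking invariants under a diagonalizable group is exact and commutes with base change.

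2) The ring $B_k := B \otimes k$ is a complete intersection of dimension $3$. Its canonical module is $B_k$ shifted by
$$(4,0)+(4,2)-(7,10) = (1,0) \in \Lambda.$$
The groups $H^i(\hol_X)$ are the parts of degree $(0,0)$ of $H^i(\hol_Y)$. Since $B_k$ is Cohen--Macaulay, $H^0(\hol_Y)=B_k$ and $H^1(\hol_Y)=0$. By local duality $H^2(\hol_X)$ is dual to $(B_k)_{(1,0)}$, which is zero.

3) The canonical divisor of $Z$ is minus the sum of the five toric divisors. By adjunction, the dualizing sheaf of $X$ is the invertible sheaf associated with $(1,0) \in \Lambda$, which is ample. Its pull back under the finite flat map $Y/\Gm \ra X$ of degree $4$ is $\hol(1)$. On a complete intersection of two quartics in $\PP(1,1,1,2,2)$ we have $\hol(1)^2=4$, whence $K_X^2=1$.
\end{proof}

We shall need two charts of $\sX$. Set
$$T := \frac{x_1^2}{x_3^2}, \qquad U := \frac{x_2^2}{x_1x_3},$$
$$Q := T+T^{-1}+5+U^2, \qquad \ell := 7(T+1)+\sqrt2\, U(T-1).$$
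The right hand sides of \eqref{q0} and \eqref{q2} are $x_1^2x_3^2Q$ and $x_1x_3^3\ell$.

\medskip
\noindent
\emph{Chart I: $x_1x_3y_1 \neq 0$.} Here $\sZ = \Gm^2 \times \Aff^2$, with coordinates
$$T, \quad A := \frac{y_1^2}{x_1x_3^3} \quad \text{and} \quad w := \frac{x_2y_1}{x_1x_3^2}, \quad \frac{y_1y_3}{x_1^2x_3^2}.$$
We have $U = w^2/A$, and \eqref{q0} says that the last coordinate equals $Q$. So $\sX$ is the hypersurface in $\Spec R[T^{\pm1},A^{\pm1},w]$ defined by
\begin{equation}\label{chart1}
F(A,T,U) := A^2-\ell A+TQ^2 = 0, \qquad U = w^2/A.
\end{equation}
The involution $\sigma$ fixes $A$ and $T$, and sends $w$ to $-w$.

\medskip
\noindent
\emph{Chart II: $x_1x_2x_3 \neq 0$.} Again $\sZ = \Gm^2 \times \Aff^2$, now with coordinates
$$T, \quad U \quad \text{and} \quad w_1 := \frac{x_2y_1}{x_1x_3^2}, \quad w_3 := \frac{x_2y_3}{x_1^2x_3}.$$
The equations of $\sX$ are
\begin{equation}\label{chart2}
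w_1w_3 = UQ, \qquad w_1^2+Tw_3^2 = U\ell.
\end{equation}
The involution $\sigma$ fixes $T$ and $U$, and sends $(w_1,w_3)$ to $(-w_1,-w_3)$.

\section{The special fibre is smooth outside two points}

Let $P \in X$ be the point $A=T=1$, $w=0$ of chart I, and let $N \in X$ be the point $T=U=1$, $w_1=w_3=0$ of chart II.

\begin{prop}\label{smooth}
$X$ is smooth outside $P$ and $N$.
\end{prop}

\begin{proof}
The differentials of the two equations \eqref{modpi} are
$$y_3\,dy_1+y_1\,dy_3, \qquad (x_1+x_3)^2(x_3\,dx_1+x_1\,dx_3).$$
So $Y$ is smooth outside $\{y_1=y_3=0\} \cup \{x_1=x_3\}$. As $Y \ra X$ is faithfully flat, $X$ is smooth at the image of every smooth point of $Y$.

By \eqref{modpi}, $x_1=x_3$ implies $y_1=y_3$, while $y_1=y_3=0$ implies $x_1x_3(x_1+x_3)=0$. Four cases remain.

\smallskip
a) $x_1=x_3=0$. Then $x_2y_1 \neq 0$. On this open set $Z$ has the coordinates
$$z = \frac{y_1^4}{x_2^8} \in \Gm, \quad \xi = \frac{x_1y_1}{x_2^3}, \quad \eta = \frac{x_2x_3}{y_1}, \quad \zeta = \frac{y_1y_3}{x_2^4},$$
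and $X$ is defined by
$$\zeta = 1+\xi^4/z+\xi^2\eta^2+\eta^4z, \qquad z+\zeta^2 = \xi\eta(\xi^2+\eta^2z).$$
Where $\xi=\eta=0$ the differentials of these equations are $d\zeta$ and $dz$, so $X$ is smooth there.

\smallskip
b) $y_1=y_3=0$ and $x_1x_3=0$. Exchanging the indices $1$ and $3$ preserves \eqref{modpi} and normalizes $G$, so we may assume that $x_1=0$. Then $x_2x_3 \neq 0$. On this open set $Z$ has the coordinates
$$z = \frac{x_2^4}{x_3^4} \in \Gm, \quad \xi = \frac{x_1x_2^2}{x_3^3}, \quad \eta_1 = \frac{y_1}{x_2x_3}, \quad \eta_3 = \frac{x_2y_3}{x_3^3},$$
and $X$ is defined by
$$\eta_1\eta_3 = 1+z+\xi^2/z+\xi^4/z^2, \qquad \eta_1^2z+\eta_3^2 = \xi(1+\xi^2/z).$$
Where $\xi=\eta_1=\eta_3=0$ the differentials are $dz$ and $d\xi$, so $X$ is smooth there.

\smallskip
c) $x_1=x_3 \neq 0$ and $y_1=y_3=0$. Then $x_2^4=x_1^4$, and we obtain the point $N$.

\smallskip
d) $x_1=x_3 \neq 0$ and $y_1=y_3 \neq 0$. We are in chart I, with $T=1$. Modulo $\pi$,
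$$F = A^2+(T+1)A+TQ^2, \qquad dF = (T+1)\,dA+(A+Q^2)\,dT.$$
At a singular point we thus have $A^2=Q^2=A$. As $A \neq 0$, this gives $A=Q=1$. Since $Q=1+U^2$ for $T=1$, we get $U=0$, and we obtain the point $P$.
\end{proof}

\section{Local calculations around the two singular points}

We shall use an elementary fact on quadratic forms, in a form valid in residue characteristic $2$.

\begin{lemma}\label{quadratic}
Let $\hol$ be a strictly henselian local ring, and let $q(X_1,X_2,X_3)$ be a quadratic form over $\hol$. Assume that the binary form $q(X_1,X_2,0) = aX_1^2+bX_1X_2+cX_2^2$ has invertible discriminant $b^2-4ac$. Then
$$q = uv-eX_3^2,$$
where $e \in \hol$ and $u,v,X_3$ is a basis of the linear forms. In particular, a binary form with invertible discriminant is the product of two linear forms which form a basis.
\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix} 2a & b \\ b & 2c\end{smallmatrix}\right)$ is invertible. Hence, by adding multiples of $X_3$ to $X_1$ and $X_2$, we can remove the terms $X_1X_3$ and $X_2X_3$. The zero scheme of the binary form in $\PP^1_{\hol}$ is finite \'etale of degree $2$, so it consists of two disjoint sections.
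\end{proof}

The next proposition is the essential point of the construction.

\begin{prop}\label{A7}
The henselization of $\sX$ at $P$ is isomorphic over $R$ to the henselization of the constant family
$$\{uv=w^8\} \subset \Aff^3_R$$
at the origin of its special fibre.
\end{prop}

\begin{proof}
We first treat $A,T,U$ as independent variables. Let $(\hol,\mathfrak m)$ be the henselization of $R[A,T,U]$ at the maximal ideal $(\pi,A-1,T-1,U)$.

Substitute $T=s^2$, and set $\Phi(s,U) := \ell-2sQ$. Then
\begin{equation}\label{id1}
F(A,s^2,U) = (A-sQ)^2-A\,\Phi.
\end{equation}
We have
$$s\Phi = 7s(s^2+1)+\sqrt2\,Us(s^2-1)-2(s^4+5s^2+1+U^2s^2).$$
Since $(s^2-1)^2+7(s-1)^4 = 8s^4-28s^3+40s^2-28s+8$, this can be written as
\begin{equation}\label{id2}
-4s\Phi = \bigl(2\sqrt2\,Us-s^2+1\bigr)^2+7(s-1)^4.
\end{equation}

Consider the curve $\gamma$ parametrized by $U$ through
$$s = 1+\sqrt2\,U, \qquad T = T(U) := s^2, \qquad A = A(U) := s\,Q(s^2,U).$$
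These functions lie in the local ring $R[U]_{(\pi,U)}$, where divisibility by a power of $U$ may be tested after inverting $2$. Along $\gamma$ we have
$$2\sqrt2\,Us-s^2+1 = 2U^2, \qquad s-1 = \sqrt2\,U.$$
By \eqref{id2}, the restriction of $\Phi$ to $\gamma$ is divisible by $U^4$, and that of $\partial\Phi/\partial s$ is divisible by $U^2$. As $A-sQ$ vanishes on $\gamma$, it follows from \eqref{id1} that
$$F|_\gamma \in (U^4), \qquad \frac{\partial F}{\partial A}\Big|_\gamma \in (U^2), \qquad \frac{\partial F}{\partial T}\Big|_\gamma \in (U^2).$$
By Taylor's formula we conclude that
$$F \in I^2, \qquad \text{where } I := \bigl(A-A(U),\ T-T(U),\ U^2\bigr) \subset \hol.$$

Modulo $\pi$ we have $T(U)=1$ and $A(U)=1+U^2$. So the generators
$$X_1 := A-A(U)+U^2, \qquad X_2 := T-T(U), \qquad X_3 := U^2$$
of $I$ reduce to the regular sequence $A+1$, $T+1$, $U^2$. Write $F = q(X_1,X_2,X_3)$, with $q$ a quadratic form over $\hol$. We have
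$$F \equiv (A+1)^2+(A+1)(T+1)+\frac{(T+1)^4}{T}+TU^4 \pmod \pi.$$
Since the sequence is regular, this determines $q$ modulo $\mathfrak m$:
$$q \equiv X_1^2+X_1X_2+X_3^2 \pmod{\mathfrak m}.$$
Lemma \ref{quadratic} therefore gives $F = uv-eU^4$. Moreover $e$ is a unit, because $X_1^2+X_1X_2+X_3^2$ defines a smooth conic over $k$.

Finally, we return to chart I by setting $U=w^2/A$. Modulo $\pi$ and $w^2$, the pair $u,v$ is obtained from $A-1$, $T-1$ by an invertible matrix. Hence $u,v,w$ are \'etale coordinates over $R$ at $P$ on $\Spec R[T^{\pm1},A^{\pm1},w]$. In these coordinates \eqref{chart1} becomes $uv = eA^{-4}w^8$, and we absorb the unit $eA^{-4}$ into $u$.
\end{proof}

For the second point, observe that $21$ is a square in $W(k)$. Indeed $t^2-t-5$ is separable modulo $2$, so it has a root $\rho \in W(k)$, and $r := 2\rho-1$ satisfies $r^2=21$ and $r \equiv 1$ modulo $2$.

\begin{prop}\label{A1}
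The henselization of $\sX$ at $N$ is isomorphic over $R$ to the henselization of
$$\{uv = (U-r)(U+r)\} \subset \Aff^3_R$$
at the point $u=v=U-r=\pi=0$, in such a way that $\sigma$ acts by $(u,v,U) \mapsto (-u,-v,U)$.
\end{prop}

\begin{proof}
Let $\hol$ be the henselization of $R[T,U]$ at $(\pi,T-1,U-1)$. The equation $\ell=0$ is equivalent to $T = (\sqrt2\,U-7)/(\sqrt2\,U+7)$. Therefore, modulo $\ell$,
$$Q \equiv \frac{4U^2+98}{2U^2-49}+5+U^2 = (U^2-21)\,\frac{2U^2+7}{2U^2-49}.$$
So $Q = e\,(U^2-21)+h\ell$, with $e \in \hol^*$ and $h \in \hol$.

The derivative with respect to $T$ of the second equation of \eqref{chart2} is a unit at $N$. This equation thus defines a scheme which is smooth over $R$ at $N$, with \'etale coordinates $w_1,w_3,U$. On it, the first equation of \eqref{chart2} becomes
$$w_1w_3-h(w_1^2+Tw_3^2) = Ue\,(U^2-21).$$
The left hand side is a binary form over $\hol$ with invertible discriminant $1-4h^2T$. We divide by the unit $Ue$ and apply lemma \ref{quadratic}. This gives $uv = U^2-21$, where $u,v$ is a basis of the $\hol$-linear forms in $w_1,w_3$. Since $\sigma$ fixes $\hol$ and changes the signs of $w_1,w_3$, it changes the signs of $u,v$.
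\end{proof}

In particular $X$ is a normal surface, with a singularity of type $A_7$ at $P$ and a node at $N$. It is integral by lemma \ref{global}, 2).

\section{The involution lifts to a simultaneous resolution}

\begin{prop}\label{resolution}
There are a smooth projective $R$-scheme $\sS$ and a birational morphism $\sS \ra \sX$ such that $S \ra X$ is the minimal resolution, and such that $\sigma$ lifts to an automorphism of $\sS$.
\end{prop}

\begin{proof}
The non-smooth locus of $\sX \ra \Spec R$ is closed, hence proper over $R$. By propositions \ref{smooth}, \ref{A7} and \ref{A1}, it is the union of the point $N$ and of a section through $P$.

\smallskip
\emph{The section through $P$.} Blow up the section $u=v=w=0$ in the family $uv=w^{2j}$, where $j \geq 1$. The $u$-chart and the $v$-chart are affine planes over $R$, and the $w$-chart is the family $u'v'=w^{2j-2}$. On the special fibre this is the blow up of the singular point.

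By proposition \ref{A7}, four such blow ups of $\sX$ give a projective $R$-scheme $\sX'$ which is smooth over $R$ outside $N$, and in whose special fibre the point $P$ is minimally resolved. At each step the centre is the one-dimensional component of the non-smooth locus, with its reduced structure. It is therefore preserved by $\sigma$, and $\sigma$ lifts to $\sX'$.

\smallskip
\emph{The point $N$.} Here we use Atiyah's small resolution, with the involution of \cite[Section 2]{BC} which lifts to it. The calculation works over $R$ as follows. In the model of proposition \ref{A1}, blow up the ideal $J := (u,U-r)$. The two charts are
\begin{align*}
U-r &= \lambda u, & v &= \lambda(\lambda u+2r), && \text{with coordinates } \lambda, u;\\
U+r &= \lambda' v, & u &= \lambda'(\lambda' v-2r), && \text{with coordinates } \lambda', v.
\end{align*}
Both are affine planes over $R$, and modulo $\pi$ they give the minimal resolution of the node. The ideal $J$ is invertible outside the locus $u=v=U-r=U+r=0$, which consists only of the point $N$. Moreover $\sigma^*J=J$.

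Perform this blow up on an \'etale neighbourhood of $N$ which has a single point over $N$, and glue the result to $\sX' \setminus \{N\}$. We obtain an algebraic space $\sS$, proper over $\sX'$ and smooth over $R$, whose special fibre $S$ is the minimal resolution of $X$. A lift of $\sigma$ to $\sS$ is unique if it exists, so its existence can be checked over $\sX' \setminus \{N\}$ and over the henselization at $N$. It exists over the latter because $\sigma^*J=J$.

\smallskip
\emph{Projectivity.} The surface $S$ is projective. Since the singularities of $X$ are rational, lemma \ref{global} gives $H^2(\hol_S)=0$. Hence an ample line bundle on $S$ extends to the formal completion of $\sS$ along $S$. By the existence theorem for algebraic spaces (\cite[V.6.3]{Kn}) it extends to $\sS$. The extension is relatively ample, since it is ample on the closed fibre. So $\sS$ is a projective $R$-scheme.
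\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of theorem \ref{main}]
Let $\sS$ and $\sigma$ be as in proposition \ref{resolution}.

1) As $X$ has only rational double points, $K_S$ is the pull back of $K_X$, and $H^i(\hol_S)=H^i(\hol_X)$. By lemma \ref{global}, $S$ is connected, $K_S$ is nef, $K_S^2=1$ and $h^1(\hol_S)=h^2(\hol_S)=0$.

The geometric generic fibre has the same $K^2$, and by semicontinuity the same numbers $h^i(\hol)$. Its canonical divisor is nef, because a curve of negative canonical degree would specialize to an effective cycle of negative canonical degree on $S$.

2) The rational function $w$ of chart I is nonzero on $S$, hence on $\sS$, and $\sigma^*w=-w$. So $\sigma$ has order $2$ on the generic fibre.

On the other hand, $\sigma$ is the identity on $\sX \otimes R/2R$. The open set on which $\sS \ra \sX$ is an isomorphism is dense in $S$. Since $\sS$ is smooth over $R$, it is schematically dense in $\sS \otimes R/2R$. Hence $\sigma$ is the identity on $\sS \otimes R/2R$, and in particular on $S$.

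3) Being projective, $\sS$ is covered by $\sigma$-stable affine open sets. Let $f$ be a regular function on one of them. By what we have just proved,
$$f_0 := \frac{f+\sigma^*f}{2}, \qquad f_1 := \frac{f-\sigma^*f}{2}$$
are regular functions. The decomposition $f=f_0+f_1$ is a $\ZZ/2\ZZ$-grading. It defines an action of $\mu_2$ on $\sS$, in which $-1 \in \mu_2(R)$ acts as $\sigma$.

We have $(fg)_1 = f_1g+fg_1-2f_1g_1$, so $f \mapsto f_1$ induces a vector field $D$ on $S$, and clearly $D^2=D$. Finally $D(w)=w \neq 0$. Thus the action on $S$ is nontrivial, and it is faithful because $\mu_2$ has prime order.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
1) The point $[S]$ is a specialization of a point of characteristic zero. Its automorphism group scheme contains $\mu_2$, so it is not reduced.

2) Take $\sS \times_R \mathcal C^{n-2}$, where $\mathcal C \subset \PP^2_R$ is the Fermat quintic curve, and let $\sigma$ act on the first factor.
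\end{proof}

\section{Restrictions on automorphisms which specialize to the identity}

We conclude by showing that the residue characteristic in theorem \ref{main} cannot be arbitrary, and that the $(-2)$-curves cannot be avoided for Godeaux surfaces at the prime $2$. Both statements follow easily from known results over the complex numbers. For the first we use the following consequence of \cite{Cai}, as stated in the introduction of \cite{CF}.

\begin{Cai}
There is an absolute constant $C$ such that, for every complex surface of general type, at most $C$ automorphisms act trivially on its rational cohomology.
\end{Cai}

\begin{prop}
Let $\sS$ be a smooth projective family of minimal surfaces of general type over a discrete valuation ring of mixed characteristic $(0,p)$, and let $H$ be the kernel of $\spe$.

1) $H$ is a $p$-group of order at most $C$. In particular $\spe$ is injective if $p>C$.

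2) Assume that $p=2$, that $H \neq 1$, and that the generic fibre has $K^2=1$ and $p_g=0$. Then neither fibre has ample canonical divisor.
\end{prop}

\begin{proof}
1) The group $H$ is finite, since it acts faithfully on the generic fibre. By smooth and proper base change it acts trivially on the $l$-adic cohomology of the geometric generic fibre, for $l \neq p$. By the Lefschetz principle we may regard this fibre as a complex surface $M$, and then $H$ acts trivially on $H^*(M,\QQ)$. So $|H| \leq C$.

Let $g \in H$ be nontrivial, let $\varpi$ be a uniformizer, and let $m \geq 1$ be maximal such that $g$ is the identity modulo $\varpi^m$. Modulo $\varpi^{m+1}$ we have $g = 1+\varpi^mD$ for a nonzero vector field $D$ on the special fibre, whence $g^n = 1+n\varpi^mD$. So the order of every nontrivial element of $H$ is divisible by $p$, and $H$ is a $p$-group.

2) By 1), $H$ contains an involution. Its fixed locus on $M$ consists of $\nu$ isolated points and of a smooth curve $\Gamma$, possibly empty or disconnected. The involution acts trivially on cohomology, so the equivariant signature formula gives
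$$\Gamma^2 = K_M^2-8\chi(\hol_M) = -7.$$
The holomorphic Lefschetz formula for $\hol_M$ gives $\nu-K_M\Gamma=4$. The same formula for $2K_M$ shows that the trace of the involution on $H^0(2K_M)$ is
$$\frac{\nu+3K_M\Gamma}{4} = 1+K_M\Gamma.$$
Since $h^0(2K_M)=2$, we get $K_M\Gamma \leq 1$. If $K_M$ were ample, $\Gamma$ would be irreducible with $K_M\Gamma=1$, and adjunction would give $\Gamma^2 \geq -3$, a contradiction. As ampleness is an open condition, the canonical divisor of the special fibre is not ample either.
\end{proof}

\end{document}
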